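\documentclass[letterpaper]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\pd}[1]{\operatorname{pd}(#1)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}~}

\title{\bf On the projective dimension of three quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an ideal $J$ generated by three quartic forms in a polynomial ring $R$ of characteristic zero satisfies $\pd{R/J}\le 21$, whatever the number of variables. Unless the quartics are polynomials in a few linear forms and at most one quadric, the bound improves to $6$, a value which is attained. The proof rests on a connection with singularities: if the ideal generated by the entries of the syzygies of three forms contains a log canonical form of degree $d$, then the projective dimension is at most $d+2$. The same method gives a short proof, in characteristic zero, of the sharp bound for three cubics.
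\end{abstract}

\section{Introduction}

In what follows $R=k[X_1,\ldots,X_n]$ is a polynomial ring over a field of characteristic zero, and nothing is assumed about $n$. Our subject is the quantitative side of a problem of Stillman.

\begin{question*}[Stillman]
Do the number and the degrees of the generators of a homogeneous ideal $J\subset R$ suffice to bound $\pd{R/J}$?
\end{question*}

Ananyan and Hochster \cite{ah1} proved that they do. Bounds of a realistic size, however, are known in very few cases. For three cubics, Engheta \cite{eng1} obtained the bound $4$ when the unmixed part of $J$ contains a quadric, and then the bound $36$ in general \cite{eng2}. Mantero and McCullough \cite{mm} lowered the latter to the optimal value $5$.

For three quartics there are examples of projective dimension $6$ \cite{mcc,beder}. The only published upper bounds we know of come from the general theory of small subalgebras, through the recursions of \cite{ah2} or the closed formula of Caviglia, Liang and Meng \cite[Theorem A]{clm}. In Knuth's notation the latter reads $5\uparrow^{18}(5\uparrow 3)$. We prove the following.

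\begin{thm*}
If $J\subset R$ is generated by three quartic forms, then $\pd{R/J}\le 21$.
\end{thm*}

We also show that projective dimension greater than $6$ can only occur for quartics of a very special shape; see Theorem~\ref{thm:main}. We do not determine the optimal bound, which lies between $6$ and $21$.

The work on cubics proceeds by classifying unmixed ideals of small multiplicity. That approach is hard to continue: already in height two and multiplicity three, such ideals have unbounded projective dimension \cite{hmms}. We study instead the singularities of the forms which occur in the syzygies of $J$.

\begin{thm*}
Let $J\subset R$ be generated by three forms of arbitrary degrees without a common factor. If the ideal generated by the entries of their syzygies contains a log canonical form of degree $d$, then $\pd{R/J}\le d+2$.
\end{thm*}

Relations between depth and log canonical or $F$-pure singularities have been studied by Koll\'ar \cite{kol2} and by Patakfalvi and Schwede \cite{ps}. Sequences of linear forms which preserve $F$-purity, and bounds on the projective dimension of $F$-pure rings, appear in work of De Stefani and N\'u\~nez-Betancourt \cite{dn}. Our proof adapts the adjunction argument from the theory of quasi-log varieties of Ambro \cite{ambro} and Fujino \cite{fujino}.

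The rest of this section collects reductions and standard facts. Section~\ref{sec:lc} proves the second theorem above. Section~\ref{sec:systems} describes linear systems of low degree with no log canonical member, and recovers the theorem on three cubics. Section~\ref{sec:quartics} treats quartics.

\subsection{Preliminaries}

\begin{remark}[\it Reduction to the complex numbers]
The coefficients of finitely many forms generate a field which embeds in $\C$, and projective dimension is unchanged by extension of the ground field. From now on $k=\C$.
\end{remark}

\begin{remark}[\it Common factors]\label{rmk:gcd}
Dividing the generators of $J$ by their greatest common divisor produces an isomorphic ideal, with generators of lower degree. So it is enough to bound the projective dimension for generators without a common factor.
\end{remark}

\begin{lemma}\label{lem:count}
If $J$ is generated by polynomials in $r$ linear forms, then $\pd{R/J}\le r$. If it is generated by polynomials in $r\ge1$ linear forms and one quadric, then $\pd{R/J}\le 2r$.
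\end{lemma}
\begin{proof}
The ring $R$ is flat over the subalgebra generated by a regular sequence of forms, so the first claim follows from Hilbert's syzygy theorem. For the second, we may take the linear forms $u_1,\ldots,u_r$ to be independent. If the quadric is not in $(u_1,\ldots,u_r)$, it extends them to a regular sequence of length $r+1$. Otherwise it equals $\sum u_iv_i$, and the first claim applies to the $u_i$ and $v_i$.
\end{proof}

{\it Terminology.} A regular function $f$ on a smooth variety $X$ is \emph{log canonical} (lc) at a point if the pair $(X,\operatorname{div}f)$ is log canonical there. The zero function is nowhere lc. A form in $R$ is called lc if its local equations on $\PP^{n-1}$ are lc everywhere. We use the following standard facts, for which see \cite[Chapter 9]{laz} and \cite{kol1}.

\begin{itemize}
\item[(L1)] If $f$ is not lc at a point, then neither is its restriction to a smooth subvariety through that point.
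\item[(L2)] In an algebraic family of polynomials, a limit of members which are not lc at the origin is not lc at the origin. In particular, if $f$ is not lc at the origin, then neither is its initial form, that is, its part of lowest weight for any positive weights on the variables.
\item[(L3)] The product of an lc form with a general linear form is lc. An lc form of degree $n$ in $n$ variables is lc at every point of $\mathbb A^n$, as one sees by blowing up the origin.
\item[(L4)] If a nonzero subspace $V\subseteq R_d$ has no lc member, then the multiplier ideal $\J(c\cdot|V|)$ on $\PP^{n-1}$ is nontrivial for some rational $c<1$. No member of $V$ is lc at any point of its zero locus.
\item[(L5)] Nonzero linear forms and quadrics of rank at least two are lc at the origin. So is $x^2+g(y,z)$ whenever $g$ has log canonical threshold at least $1/2$. This applies if $g$ is a binary cubic or quartic form without a triple factor, or one of $y^3+z^4$, $y^3+yz^3$, $y^3+y^2z^2$.
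\end{itemize}

\section{Log canonical forms and syzygies}\label{sec:lc}

Let $B$ be a reduced simple normal crossing divisor on a smooth variety $P$. The \emph{strata} of $B$ are $P$ itself and the irreducible components of the intersections of components of $B$. We need the following extension of Koll\'ar's torsion-freeness theorem.

\begin{thm}[Ambro \cite{ambro}, Fujino {\cite[Theorem 6.3]{fujino}}]\label{thm:af}
Let $h\colon P\to X$ be a projective morphism, and let $L$ be a divisor on $P$ such that $L-(K_P+B)$ is $h$-semiample. Then the support of any nonzero local section of $R^qh_*\OO_P(L)$ contains the image of a stratum of $B$.
\end{thm}

If $M$ is a finite reflexive $R$-module of rank $r$, then $(\bigwedge^rM)^{**}\cong R$. We call the image of $\bigwedge^rM$ in $R$ the \emph{determinant ideal} of $M$. It is contained in no prime of height one.

\begin{thm}\label{thm:refl}
Let $M\ne0$ be a finite graded reflexive $R$-module whose determinant ideal contains an lc form $f$ of degree $d$. Then $\pd{M}\le d$.
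\end{thm}
\begin{proof}
We may assume $t=n-d>0$. Let $l_1,\ldots,l_t$ be general linear forms. By the Auslander--Buchsbaum formula, it suffices to show that they form a regular sequence on $M$. Put $X=\mathbb A^n$, $H_j=V(l_j)$ and $Z_j=H_1\cap\cdots\cap H_j$.

Choose a projective birational morphism $\pi\colon Y\to X$, with $Y$ smooth, such that $\E=\pi^*M/\text{torsion}$ is locally free. Then $\E$ is globally generated, and $\det\E=\OO_Y(-G)$ is the extension of the determinant ideal to $Y$. The divisor $G$ is exceptional. After further blowing up, we may assume that the exceptional locus and all the sets $\pi^{-1}(H_j)$ and $\pi^{-1}(Z_j)$ are unions of components of one simple normal crossing divisor $\Theta$.

For $0\le j\le t$ write
\begin{equation}\label{eq:NT}
K_{Y/X}-G-\pi^*(H_1+\cdots+H_j)=N_j-T_j,
\end{equation}
with $N_j$ and $T_j$ effective and without common components. By (L3), $fl_1\cdots l_t$ is lc on $X$. Since $G\le\pi^*\operatorname{div}f$, every $T_j$ is therefore reduced. Consequently, for $j<t$, no component of $T_j$ maps into $H_{j+1}$, and $T_j\le T_{j+1}$.

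The divisor $N_j$ is exceptional. Thus $\pi_*\E(N_j)$ is a torsion-free module which contains $M$ and agrees with it in codimension one. As $M$ is reflexive,
\[
\pi_*\E(N_j)=M.
\]

For $j\ge1$ let $D_j$ be the sum of the components of $T_j$ which map into $Z_j$. A stratum of $T_j$ which maps into $Z_j$ lies in a component of $\pi^{-1}(Z_j)$, and the only components of $\Theta$ containing a stratum are those which cut it out. Hence:
\begin{itemize}
\item[$(*)$] Every stratum of $T_j$ which maps into $Z_j$ lies in $D_j$, and no stratum of $T_j-D_j$ maps into $Z_j$.
\end{itemize}
Set $D_0=Y$. Let $M_j\subseteq M$ consist of the elements which vanish on $D_j$ as sections of $\E$; in particular $M_0=0$. This vanishing can be tested at the generic points of $D_j$, so it is equivalent to vanishing on $D_j$ as a section of $\E(N_i)$ for any $i\ge j$.

\case{Step 1} \emph{For $j<t$, the form $l_{j+1}$ is a non-zerodivisor on $M/M_j$.} Indeed, $D_j$ is reduced and $l_{j+1}$ vanishes on none of its components.

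\case{Step 2} \emph{The restriction $M\to\pi_*\big(\E(N_j)|_{D_j}\big)$ is surjective.} This is clear for $j=0$. For $j\ge1$, the cokernel is supported on $Z_j$ and embeds in $R^1\pi_*\E(N_j-D_j)$.

Let $\rho\colon P=\PP(\E)\to Y$ be the bundle of rank one quotients, with tautological divisor $\xi$, and let $r$ be the rank of $M$. Put $L=\xi+\rho^*(N_j-D_j)$. We have $K_P\sim-r\xi+\rho^*(K_Y-G)$, while $K_X$ and the $H_i$ are principal. So \eqref{eq:NT} gives
\[
L\sim K_P+\rho^*(T_j-D_j)+(r+1)\xi .
\]
The divisor $\xi$ is base point free, and $R^1(\pi\rho)_*\OO_P(L)=R^1\pi_*\E(N_j-D_j)$. By Theorem~\ref{thm:af} and $(*)$, this sheaf has no nonzero section supported on $Z_j$. Hence the cokernel is zero.

\case{Step 3} \emph{For $j\ge1$ we have $M_j=M_{j-1}+l_jM$.} Arguing by induction, we may assume that $M_{j-1}=(l_1,\ldots,l_{j-1})M$. The inclusion ``$\supseteq$'' then holds because $D_j$ maps into $Z_j$.

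For the converse, put $T'=T_j-T_{j-1}$. This divisor maps into $H_j$ and contains no component of $D_{j-1}$. By \eqref{eq:NT} we have $N_{j-1}-\pi^*H_j=N_j-T'$, so the sequence
\[
0\longrightarrow\E(N_{j-1})|_{D_{j-1}}\xrightarrow{\ l_j\ }\E(N_j)|_{D_{j-1}}\longrightarrow\E(N_j)|_{D_{j-1}\cap T'}
\]
is exact. The scheme $D_{j-1}\cap T'$ is a reduced union of strata of $T_j$ which map into $Z_j$. By $(*)$ it lies in $D_j$.

If $s\in M_j$, it follows that $s|_{D_{j-1}}$ is $l_j$ times a section of $\E(N_{j-1})|_{D_{j-1}}$. By Step 2 this section lifts to some $s'\in M$, and then $s-l_js'\in M_{j-1}$.

\medskip
Thus $M_j=(l_1,\ldots,l_j)M$ for all $j$, and Step 1 completes the proof.
\end{proof}

We apply this to the syzygy module of three forms. The pairing $\delta$ below is an explicit form of the self-duality of that module, which also plays a role in \cite{eng1}.

\begin{thm}\label{thm:syz}
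Let $J=(f_1,f_2,f_3)$ be generated by forms without a common factor, and let $\g$ be the ideal generated by the entries of all syzygies of $f_1,f_2,f_3$. Then $J\subseteq\g$. If $\g$ contains an lc form of degree $d$, then $\pd{R/J}\le d+2$.
\end{thm}
\begin{proof}
Write $\mathbf f=(f_1,f_2,f_3)\in R^3$. The module $M=\{\sigma\in R^3:\sigma\cdot\mathbf f=0\}$ is reflexive of rank two. It contains the Koszul syzygies $e_i\times\mathbf f$, whence $J\subseteq\g$.

For $\sigma,\tau\in M$ the cross product $\sigma\times\tau$ is proportional to $\mathbf f$. As the $f_i$ have no common factor, $\sigma\times\tau=\delta(\sigma,\tau)\,\mathbf f$ with $\delta(\sigma,\tau)\in R$. The identity $(e_i\times\mathbf f)\times\sigma=\sigma_i\mathbf f$ shows that the image of $\delta\colon\bigwedge^2M\to R$ contains $\g$. In particular $\delta$ is an isomorphism in codimension one, so its image is the determinant ideal of $M$. Theorem~\ref{thm:refl} gives $\pd{R/J}\le\pd{M}+2\le d+2$.
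\end{proof}

\section{Linear systems without log canonical members}\label{sec:systems}

We begin with three local observations. Here and below, zero counts as a cube. Note that a vector space of binary cubics consisting of cubes of linear forms has dimension at most one.

\begin{lemma}\label{lem:local}
Let $W$ be a vector space of regular functions near a smooth point, none of which is lc at that point.
\begin{itemize}
\item[(a)] All members of $W$ vanish to order at least two, and their quadratic parts are multiples of the square of one linear form.
\end{itemize}
Suppose now that the point is the origin of $\C^3$, and let $f\in W$ have quadratic part $f_{[2]}$ and cubic part $f_{[3]}$.
\begin{itemize}
\item[(b)] If $f_{[2]}=u^2\ne0$, then the restriction of $f_{[3]}$ to the plane $u=0$ is a cube.
\item[(c)] If $f_{[2]}=0$, then the ternary form $f_{[3]}$ is not lc.
\end{itemize}
\end{lemma}
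\begin{proof}
By (L2) and (L5), the linear parts vanish and the quadratic parts have rank at most one. A vector space of such quadrics has dimension at most one, which gives (a). For (b), give $u$ weight $3$ and two further coordinates weight $2$. The initial form of $f$ is $u^2+f_{[3]}|_{u=0}$, and (L5) applies. Part (c) follows from (L2) and (L3).
\end{proof}

We say that a space $V$ of forms is \emph{bad along} a subvariety $Z$ if no member of $V$ is lc at any point of $Z$. The codimension estimate in the next proof is a special case of a theorem of de Fernex, Ein and Musta\c t\u a \cite{dfem}.

\begin{lemma}\label{lem:center}
Let $n>d$, and let $V\subseteq R_d$ have no common factor and no lc member. Then $d\ge3$. If $d=3$, then $V$ is bad along a linear space of codimension two. If $d=4$, then $V$ is bad along a linear space of codimension three, or along an irreducible quadric of codimension two.
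\end{lemma}
\begin{proof}
Let $\J=\J(c\cdot|V|)$ be as in (L4), and let $Z$ be its zero scheme. Since $Z$ lies in the base locus of $V$, its codimension $e$ is at least two. The restriction of $\J$ to a general $\PP^e$ is the multiplier ideal of the restricted system. As $d>cd$, Nadel vanishing gives $H^1(\PP^e,\J|_{\PP^e}(d-1-e))=0$. Therefore
\[
1\le\deg Z\le h^0\big(\PP^e,\OO(d-1-e)\big).
\]
So $e\le d-1$, and $Z$ has a linear component of codimension $e$ if equality holds.

This leaves the case $d=4$, $e=2$. Two general members of $V$ cut a general plane in quartic curves without a common component. By (L1) and Lemma~\ref{lem:local}(a), at each point of $Z$ in this plane both local equations lie in an ideal $(u^2,uv^2,v^3)$. That ideal has multiplicity $6$, so the curves meet there with multiplicity at least $6$. By B\'ezout's theorem there are at most two such points. Hence $Z$ contains a linear space or an irreducible quadric of codimension two. In the former case it also contains a linear space of codimension three.
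\end{proof}

{\it Notation.} Let $\p$ be generated by some of the variables, and let $S$ be the polynomial ring in the others. We write $f=\sum_i f_{[i]}$, where $f_{[i]}$ is homogeneous of degree $i$ in the generators of $\p$, with coefficients in $S$. A \emph{slice} of $f$ is a polynomial obtained by giving complex values to the variables of $S$. If $V$ is bad along the linear space defined by $\p$, then by (L1) and (L2) no slice of a member of $V$ is lc at the origin.

\begin{lemma}\label{lem:square}
Suppose $V\subseteq R_d$ is bad along the linear space defined by $\p$. Then $V\subset\p^2$. Moreover, there is a form $\lambda$, linear in the generators of $\p$ and with coprime coefficients in $S$, such that $f_{[2]}\in S\lambda^2$ for all $f\in V$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local}(a) to all slices. It shows that $f_{[0]}=f_{[1]}=0$, and that over the fraction field of $S$ the quadrics $f_{[2]}$ are multiples of a single square. Now clear denominators and use Gauss's lemma.
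\end{proof}

These lemmata already settle the case of cubics.

\begin{prop}[Mantero--McCullough \cite{mm}]\label{prop:cubics}
If $J$ is generated by three forms of the same degree $d\le3$, then $\pd{R/J}\le5$.
\end{prop}
\begin{proof}
We may assume that $n>5$ and that there is no common factor. By Theorem~\ref{thm:syz} we may also assume that $J_d$ has no lc member. Then $d=3$, and $J_3$ is bad along a linear space $x=y=0$. For degree reasons the form $\lambda$ of Lemma~\ref{lem:square} may be taken to have constant coefficients, say $\lambda=x$. Each generator is thus a cubic in $x,y$ plus $x^2$ times a linear form. Five linear forms occur in all, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Projective dimension of three quartics}\label{sec:quartics}

For quartics, the coefficients of $x^2$ are quadrics, and these may involve arbitrarily many variables. Here it matters that Theorem~\ref{thm:syz} concerns $\g$ and not only $J$. When the quadrics cannot be expressed in the other coefficients, we shall find a further syzygy of degree four. Its entries must be as singular as the generators, and this eliminates all of the quadrics but one.

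\begin{thm}\label{thm:main}
Let $J\subset R$ be generated by three quartic forms, and suppose $\pd{R/J}>6$. Then the quartics are polynomials in at most $21$ linear forms, or in at most $10$ linear forms and one quadric. In particular, $\pd{R/J}\le21$ for every ideal generated by three quartics.
\end{thm}
\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem:count}. So assume $\pd{R/J}>6$. Then $n\ge7$, and by Remark~\ref{rmk:gcd} and Proposition~\ref{prop:cubics} the generators have no common factor. By Theorem~\ref{thm:syz}, the space $V=\g_4$ contains $J_4$ and has no lc member. We go through the possibilities given by Lemmas~\ref{lem:center} and \ref{lem:square}.

\case{Case 1} $V$ is bad along an irreducible quadric, with ideal $P=(x,q)$.

Apply Lemma~\ref{lem:local}(a) on a smooth surface transversal to the quadric at a general point. It gives $V\subset P^{(2)}=P^2$, so each member of $V$ has the form
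\[
f=cq^2+xq\,l+x^2Q,
\]
with $c\in\C$, $l$ linear and $Q$ a quadric. Since $x$ is not a common factor, some member has $c=1$. After replacing $q$ by $q+xl/2$, this member also has $l=0$. Its quadratic part in the local coordinates $x,q$ has rank one and so equals $q^2$. Hence the quadratic part of every member is a multiple of $q^2$, which means that $l,Q\in P$. Thus
\[
J_4\subseteq\C q^2+\C x^2q+x^3R_1,
\]
and the generators are polynomials in $q$ and four linear forms.

\medskip
From now on $V$ is bad along the linear space defined by $\p=(x,y,z)$. We use the notation of Lemma~\ref{lem:square}, so that $f=f_{[2]}+f_{[3]}+f_{[4]}$ for $f\in V$. If $w_1,w_2,\ldots$ are the variables of $S$, then $f_{[3]}=\sum_jw_jC_j$ with cubics $C_j\in\C[x,y,z]$.

\case{Case 2} $f_{[2]}=0$ for all $f\in J_4$.

Fix $f\in J_4$. By Lemma~\ref{lem:local}(c), the span of the $C_j$ has no lc member. By (L4) and Lemma~\ref{lem:local}(a), there is a point of $\PP^2$ at which all its members lie in one ideal $(u^2,uv^2,v^3)$, with $u,v$ affine coordinates. So the span has dimension at most $5$, and $f$ involves at most five linear forms besides $x,y,z$. The three generators involve at most $3+3\cdot5=18$ linear forms.

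\medskip
In the remaining cases $f_{[2]}\ne0$ for general $f\in J_4$. The coefficients of $\lambda$ then have degree one or zero.

\case{Case 3} The coefficients of $\lambda$ are linear.

Being coprime, they span a space of dimension $s\in\{2,3\}$, say with basis $w_1,\ldots,w_s$. Fix $f\in J_4$ with $f_{[2]}\ne0$, so that $f_{[2]}\in\C\lambda^2$, and let $\mathcal L$ be the span of the $C_j$ with $j>s$.

Give $w_1,\ldots,w_s$ values, not all zero. Then $\lambda$ defines a line in $\PP^2$. By Lemma~\ref{lem:local}(b), every member of a certain translate of $\mathcal L$ restricts to a cube on this line. Cubes form a closed cone, so the same is true of $\mathcal L$ itself. The restriction of $\mathcal L$ to the line therefore has dimension at most one.

As $s\ge2$, we obtain four distinct such lines, and no nonzero cubic vanishes on all four. Hence $\dim\mathcal L\le4$. Three general members of $J_4$ generate $J$, and they involve at most $3+3+3\cdot4=18$ linear forms.

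\case{Case 4} The coefficients of $\lambda$ are constant.

We may take $\lambda=x$, so that
\begin{equation}\label{eq:V}
V\subset(x^2)+\p^3 .
\end{equation}
Write $f\in J_4$ as $f=x^2Q+xB+G$, with $B$ and $G$ free of $x$. Then
\begin{equation}\label{eq:coeff}
\begin{aligned}
Q&=\bar Q+v_1x+v_2y+v_3z+(\text{a quadric in }x,y,z),\\
B&=b_1y^2+b_2yz+b_3z^2+(\text{a cubic in }y,z),\\
G&=G_{[3]}+G_{[4]},
\end{aligned}
\end{equation}
with $\bar Q\in S_2$ and $v_i,b_i\in S_1$.

Suppose $\bar Q\ne0$. By Lemma~\ref{lem:local}(b), the general slice of $G_{[3]}$, and hence every slice, is a cube. These slices form a vector space. So after a linear change of $y,z$, which may depend on $f$, we have $G_{[3]}=\ell y^3$ with $\ell\in S_1$. Write $G_{[4]}=\sum_ic_iy^{4-i}z^i$. Let $S_f\subseteq S$ be the subalgebra generated by the $v_i$, the $b_i$ and $\ell$.

We claim that $S_f$ is generated by at most six linear forms. This is clear if $\ell=0$. Otherwise take a slice on which $\bar Q\ell\ne0$. For the weights $(6,4,3)$ its initial form is
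\[
\bar Qx^2+b_3xz^2+c_4z^4+\ell y^3 .
\]
Completing the square and using (L5), we get $b_3^2=4c_4\bar Q$. Now substitute $x-b_3z^2/(2\bar Q)$ for $x$. For the weights $(9,6,4)$ the initial form becomes
\[
\bar Qx^2+\ell y^3+\Big(c_3-\frac{b_2b_3}{2\bar Q}\Big)yz^3,
\]
and (L5) gives $b_2b_3=2c_3\bar Q$. Both relations hold for general slices, hence identically in $S$. So either $b_3=0$, or $c_4\ne0$ and $b_2=c_3b_3/(2c_4)$. This proves the claim.

\case{Case 4.1} $J_4$ is spanned by forms $f$ with $0\ne\bar Q\in S_f$.

Each of these involves at most six linear forms besides $x,y,z$. So the generators involve at most $3+3\cdot6=21$ linear forms.

\case{Case 4.2} Otherwise, a general $f\in J_4$ has $\bar Q\notin S_f$.

Give general values to the generators of $S_f$. On the resulting affine subspace $\bar Q$ is a nonconstant polynomial, so it takes every complex value. Hence, if $F$ is the corresponding slice of $f-\bar Qx^2$, then $F+\tau x^2$ fails to be lc at the origin for every $\tau\in\C$. Taking $\tau=\varepsilon^{-2}$ and rescaling $x$, we see that the same holds for $F(\varepsilon x,y,z)+x^2$. Let $\varepsilon\to0$. By (L2), a general slice of $x^2+G$ is not lc at the origin.

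If $\ell=0$, then (L5) shows that $G=G_{[4]}$ has a triple linear factor. If $\ell\ne0$, then (L2) and (L5), applied with the weights $(6,4,3)$, $(9,6,4)$ and $(3,2,1)$ in turn, give $c_4=c_3=c_2=0$. In both cases $G$ is divisible by the cube of a linear form in $y,z$.

The forms $G$ make up the image of $J_4$ in $R/(x)$, which is nonzero. By Bertini's theorem, a multiple factor of its general member is a fixed factor. So we may choose $y$, once and for all, so that $y^3$ divides every $G$.

We now pass to vectors. Let $\mathbf f\in R^3$ be the vector of generators, and regard $Q,B,\bar Q,v_i,b_i$ in \eqref{eq:coeff} as vectors with three entries. We have shown that
\[
\mathbf f=x\,C+y^3\mu,\qquad C=xQ+B,\qquad \mu=\ell+y\alpha+z\beta,
\]
with $\ell\in S_1^3$ and $\alpha,\beta\in\C^3$. Here $\bar Q\ne0$, and $\mu\ne0$ because $x$ is not a common factor.

The vector $C\times\mu$ is a syzygy of $\mathbf f$ with quartic entries. These entries belong to $V$, hence to $(x^2)+\p^3$ by \eqref{eq:V}. The coefficients of $x$, $xy$, $xz$, $y^2$, $yz$ and $z^2$ therefore vanish:
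\begin{equation}\label{eq:cross}
\bar Q\times\ell=0,\quad
\bar Q\times\alpha+v_2\times\ell=0,\quad
\bar Q\times\beta+v_3\times\ell=0,\quad
b_i\times\ell=0 .
\end{equation}
We distinguish three cases according to the span of the entries of $\ell$.

\case{Case 4.2 (a)} The span has dimension at least two.

Then the entries of $\ell$ are coprime. By \eqref{eq:cross}, $\bar Q=w\ell$ for some $w\in S_1$, and each of the vectors $b_i$, $v_2-w\alpha$ and $v_3-w\beta$ is a constant multiple of $\ell$. The generators are polynomials in ten linear forms, namely $x,y,z,w$ and the entries of $\ell$ and $v_1$.

\case{Case 4.2 (b)} The span has dimension one.

After a linear change of the generators, $\ell=(u,0,0)$ with $u\ne0$. By \eqref{eq:cross}, the last two entries of $\bar Q$ and of each $b_i$ vanish. Moreover, if $v$ is one of the last two entries of $v_2$ or $v_3$, then $uv$ is a constant multiple of the first entry of $\bar Q$. So these four entries are constant multiples of a single linear form $w$.

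The generators are thus polynomials in one quadric, the first entry of $Q$, and in ten linear forms: $x,y,z,u,w$, the first entries of $b_1,b_2,b_3$, and the last two entries of $v_1$.

\case{Case 4.2 (c)} $\ell=0$.

Now $\alpha$ and $\beta$ are both proportional to $\bar Q\ne0$, and hence to each other. After a linear change of the generators, the last two entries of $\mu$ vanish. Writing $C=(C',C'',C''')$, we have $f_2=xC''$ and $f_3=xC'''$.

Then $(0,C''',-C'')$ is a syzygy, so $wC''$ and $wC'''$ lie in $V$ for any variable $w$ of $S$. By \eqref{eq:V}, each of $C''$ and $C'''$ is a cubic in $x,y,z$ plus $x^2$ times a linear form. The generators are therefore polynomials in the first entry of $Q$ and in eight linear forms: these two, $x,y,z$, and the first entries of $b_1,b_2,b_3$.

\medskip
This exhausts all cases.
\end{proof}

The value $6$, which Theorem~\ref{thm:syz} gives whenever one of the quartics is lc, cannot be lowered. The following ideal, of the kind constructed in \cite{beder}, shows this.

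\begin{example*}
In $R=\C[x,y,a,b,c,d]$ let
\[
J=\big(x^4,\ y^4,\ x^2a^2+xy(ac+bd)+y^2b^2\big).
\]
For suitable weights the last generator has initial form $xyac$, so it is lc by (L2). Comparing terms of degree six in $x,y$, one finds $J:x^3y^3=(x,y,a^2,b^2,ac+bd)$. It follows that $x^3y^3ab$ is a nonzero socle element of $R/J$, and $\pd{R/J}=6$.
\end{example*}

\begin{remark*}[\it Positive characteristic]
The bound $21$ also holds in all sufficiently large characteristics. By \cite{ah1}, the projective dimension of three quartics is at most some $N$ independent of the field. After extending the field and reducing modulo a maximal regular sequence of linear forms, it is enough to consider $n\le N$. For each such $n$, the triples of quartics with projective dimension greater than $21$ form a constructible subset of an affine space over $\mathbb Z$. By Theorem~\ref{thm:main} this set has no point of characteristic zero, so it lies over finitely many primes.
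\end{remark*}

\end{document}
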